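\documentclass{llncs}
\usepackage{amssymb,amsmath}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\waste}{waste}

\title{Short Recolouring Sequences in the\\ Reconfigurations Analogue of Brooks' Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a connected graph on $n$ vertices with maximum degree $\Delta\geq 3$. Feghali, Johnson and Paulusma proved that any two non-frozen $(\Delta+1)$-colourings of $G$ are joined by $O(n^2)$ single-vertex recolourings, and Bousquet, Feuilloley, Heinrich and Rabie obtained the bound $\Delta^{O(\Delta)}n$. We prove that if the two colourings differ on $h$ vertices, then
\[1.97\,h+O(n/\Delta)\]
recolourings suffice, with an absolute implied constant. So for large $\Delta$ the diameter is less than $1.98n$, which improves even the bound $2n-1$ known for $\Delta+2$ colours. For $\Delta=3$ the diameter can exceed $2n$. We also
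\begin{itemize}
\item determine the distance between every pair of non-frozen colourings up to an absolute constant factor, and
\item show that a non-frozen colouring in which $a$ vertices have a colour greater than $\Delta$ reaches a $\Delta$-colouring, if one exists, in $a+O(n/\Delta)$ steps.
\end{itemize}
Both error terms $O(n/\Delta)$ are of the best possible order.
\end{abstract}

\section{Introduction}

All graphs are finite and simple, and a \emph{$k$-colouring} is a proper vertex colouring with colours from $\{1,\dots,k\}$. A \emph{recolouring} changes the colour of one vertex and keeps the colouring proper. The \emph{reconfiguration graph} $R_k(G)$ has the $k$-colourings of $G$ as its vertices and the recolourings as its edges, and $d_k$ denotes distance in $R_k(G)$. In a given $k$-colouring, a vertex is \emph{free} if it can be recoloured and \emph{locked} if it cannot. A colouring is \emph{frozen} if all vertices are locked.

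By Brooks' Theorem~\cite{brooks}, a connected graph of maximum degree $\Delta\geq3$ other than $K_{\Delta+1}$ has a $\Delta$-colouring. We ask how many recolourings it takes to reach such a colouring, and how many it takes to travel between two given $(\Delta+1)$-colourings. The obvious lower bound on $d_k(\alpha,\beta)$ is the Hamming distance
\[h(\alpha,\beta)=|D(\alpha,\beta)|,\qquad\text{where } D(\alpha,\beta)=\{v:\alpha(v)\neq\beta(v)\}.\]
Our aim is to come close to it.

\subsection{Existing Results}

Let $G$ be connected, with $n$ vertices and maximum degree $\Delta\geq3$. Feghali, Johnson and Paulusma~\cite{FJP} proved that every non-frozen $(\Delta+1)$-colouring of $G$ is at distance $O(n^2)$ from a $\Delta$-colouring. They deduced that any two non-frozen $(\Delta+1)$-colourings are at distance $O(n^2)$. Bonamy et al.~\cite{BDFJP} made this algorithmic. Bousquet, Feuilloley, Heinrich and Rabie~\cite{BFHR} obtained the bound $\Delta^{O(\Delta)}n$ and asked whether the dependence on $\Delta$ can be removed. Cambie, Cames van Batenburg, Cranston, van den Heuvel and Kang~\cite{CCCHK} extended the quadratic bound to lists of size $\deg(v)+1$. They also sketched a bound linear in the number of edges when the minimum degree is at least~$3$ and one list is longer.

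For $k\geq\Delta+2$ every vertex is free, and Cambie, Cames van Batenburg and Cranston~\cite{CCC} showed that $R_k(G)$ has diameter at most $2n-1$. To our knowledge, this is the best general bound in terms of $n$. They conjectured the bound $3n/2$. It holds for subcubic graphs~\cite{DM} and bipartite graphs~\cite{CvB1}, but Cames van Batenburg~\cite{CvB2} recently found graphs that exceed it by a small multiple of $n$.

\subsection{Our Results}

Throughout the paper $k\geq4$, and $G$ is a connected graph with $n$ vertices and maximum degree $\Delta\leq k-1$. The case of main interest is $k=\Delta+1$. Implied constants are absolute unless we say otherwise.

For non-frozen $k$-colourings $\alpha$ and $\beta$, let $s(\alpha,\beta)$ be the least size of a set $S\supseteq D(\alpha,\beta)$ such that each component of $G[S]$ contains a vertex that is free in $\alpha$ and a vertex that is free in $\beta$. Our first result, proved in Section~\ref{s-steiner}, says that this quantity describes the whole metric.

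\begin{theorem}\label{t-steiner}
There is an absolute constant $C$ such that any two non-frozen $k$-colourings $\alpha,\beta$ of $G$ satisfy
$s(\alpha,\beta)\leq d_k(\alpha,\beta)\leq C\,s(\alpha,\beta)$.
\end{theorem}

\begin{corollary}\label{c-ham}
Any two non-frozen $k$-colourings $\alpha,\beta$ of $G$ satisfy $d_k(\alpha,\beta)=O(h(\alpha,\beta)+n/k)$.
\end{corollary}

This contains a positive answer to the question of~\cite{BFHR}. For us it is chiefly a tool, as it lets us alter a colouring cheaply on a small set. Its first application, in Section~\ref{s-brooks}, is a sharp form of the analogue of Brooks' Theorem.

\begin{theorem}\label{t-brooks}
Suppose that $\Delta\geq3$ and $G\neq K_{\Delta+1}$. Let $\alpha$ be a non-frozen $k$-colouring in which $a$ vertices have a colour greater than $\Delta$. Then there is a $\Delta$-colouring $\gamma$ with $d_k(\alpha,\gamma)\leq a+O(n/\Delta)$.
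\end{theorem}

Clearly $a$ recolourings are necessary. If $k=\Delta+1$ and we may choose which colour to eliminate, then $O(n/\Delta)$ recolourings suffice in total.

Our main result is proved in Section~\ref{s-main}.

\begin{theorem}\label{t-main}
For every $\eps>0$ there is a constant $C_\eps$ such that any two non-frozen $k$-colourings $\alpha,\beta$ of $G$ satisfy
\[d_k(\alpha,\beta)\leq\Big(\frac{63}{32}+\eps\Big)h(\alpha,\beta)+C_\eps\frac nk .\]
\end{theorem}

Since $63/32<1.97$, the non-frozen colourings form a component of diameter at most $(1.97+O(1/k))n$. For large $\Delta$ this is less than $1.98n$ for every $k\geq\Delta+1$.

The next result, proved in Section~\ref{s-lower}, shows that both error terms have the right order, and that a bound of $2n$ cannot hold for all $\Delta\geq 3$.

\begin{theorem}\label{t-lower}
For every $\Delta\geq3$ and $k=\Delta+1$ there are arbitrarily large connected $\Delta$-regular graphs with a non-frozen $k$-colouring $\alpha$ such that
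\begin{itemize}
\item[(i)] some non-frozen $\beta$ has $h(\alpha,\beta)=2$ and $d_k(\alpha,\beta)=\Omega(n/\Delta)$;
\item[(ii)] every $\Delta$-colouring is at distance at least $a+n/(\Delta+1)-1$ from $\alpha$, where $a$ is as in Theorem~\ref{t-brooks};
\item[(iii)] if $\Delta=3$, some non-frozen $\beta$ has $d_4(\alpha,\beta)\geq 9n/4-O(1)$.
\end{itemize}
\end{theorem}

\subsection{Two Consequences}

The coefficient in Theorem~\ref{t-main} cannot be less than $3/2$. Indeed, as observed in~\cite{CCC}, interchanging the colours in a $2$-colouring of a regular bipartite graph takes three recolourings on each edge of a perfect matching. The value $3/2$ is correct when the chromatic number $\chi$ of $G$ is $o(\Delta)$, and so in particular for triangle-free graphs~\cite{molloy}.

\begin{theorem}\label{t-chi}
Any two non-frozen $k$-colourings $\alpha,\beta$ of $G$ satisfy $d_k(\alpha,\beta)\leq\frac32h(\alpha,\beta)+O(\chi n/k)$.
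\end{theorem}

\begin{proof}
By Corollary~\ref{c-ham} we may assume that $2\chi\leq k$. The $2\chi$ colours that occur least often in $\alpha$ and $\beta$ together occur at most $4\chi n/k$ times. Split them into two sets $T_1,T_2$ of size $\chi$. In each of $\alpha$ and $\beta$, give the vertices with colours in $T_1\cup T_2$ their colours in a fixed colouring of $G$ from $T_1$. The resulting colourings $\alpha',\beta'$ avoid $T_2$, and by Corollary~\ref{c-ham} they are reached in $O(\chi n/k)$ steps.

Let $X=\{v:\alpha'(v)>\beta'(v)\}$ and $Y=\{v:\alpha'(v)<\beta'(v)\}$. By symmetry, assume that $|Y|\leq|X|$. Starting from $\alpha'$, recolour $Y$ properly from $T_2$. Next give the vertices of $X$ their colours in $\beta'$, in increasing order of these colours. Finally give the vertices of $Y$ their colours in $\beta'$. This takes $|X|+2|Y|\leq\frac32h(\alpha',\beta')$ steps. \qed
\end{proof}

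\begin{theorem}
The distance between two non-frozen $k$-colourings of $G$ can be approximated within an absolute constant factor in polynomial time.
\end{theorem}

\begin{proof}
Let the colourings be $\alpha$ and $\beta$, and put $D=D(\alpha,\beta)$. Add a root adjacent to the vertices that are free in $\alpha$, and find a $2$-approximate Steiner tree~\cite{KMB} for the root and $D$. This gives a set $S_\alpha\supseteq D$ of size at most $2s(\alpha,\beta)$, each component of which contains a vertex free in $\alpha$. Discard the components that miss $D$, and define $S_\beta$ likewise. Each component of $G[S_\alpha\cup S_\beta]$ meets $D$, so it contains free vertices of both kinds. Hence $s(\alpha,\beta)\leq|S_\alpha\cup S_\beta|\leq4s(\alpha,\beta)$, and Theorem~\ref{t-steiner} applies. \qed
\end{proof}

\subsection{Further Work and Open Problems}

We have not determined the best coefficient in Theorem~\ref{t-main}. It lies between $3/2$ and $63/32$, and we do not expect the upper value to be sharp. Is the diameter at most $(3/2+o(1))n$ as $\Delta\to\infty$? The examples in~\cite{CvB2} do not rule this out, since their excess over $3n/2$ is $o(n)$. We also do not know whether there is always a path along which every vertex is recoloured only $O(1)$ times.

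\section{The Proof of Theorem~\ref{t-steiner}}\label{s-steiner}

Call a vertex \emph{full} if it has degree $k-1$. A vertex is locked exactly when it is full and its neighbours have distinct colours. As all colourings of $K_k$ are frozen, we may assume that $G\neq K_k$. Then every full vertex has two non-adjacent neighbours.

We use the Key Lemma and the Main Theorem of Cambie et al., and apply them only to graphs of bounded size.

\begin{lemma}[\cite{CCCHK}]\label{l-list}
Let $H$ be a connected graph on $m$ vertices with lists satisfying $|L(v)|\geq\deg_H(v)+1$ for all $v$. Suppose that some vertex $v$ has $\deg_H(v)\geq3$ or $|L(v)|\geq\deg_H(v)+2$. Then any two $L$-colourings, in each of which some vertex can be recoloured, are joined by $O(m^2)$ recolourings.
\end{lemma}

\begin{lemma}\label{l-local}
Let $G[W]$ be connected. If two $k$-colourings agree outside $W$ and each has a free vertex in $W$, then their distance is $O(|W|^2)$.
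\end{lemma}

\begin{proof}
If $W$ contains a vertex of degree at least $3$ in $G$, add three neighbours of that vertex to $W$. Otherwise all vertices of $W$ have degree at most $k-2$. Let $L(v)$ consist of the colours not used on $N(v)\setminus W$. Then $|L(v)|\geq\deg_{G[W]}(v)+k-\deg_G(v)$, and Lemma~\ref{l-list} applies to $G[W]$. \qed
\end{proof}

Suppose that we are moving from a current colouring $\gamma$ towards $\beta$. We call $\beta(v)$ the \emph{target} of $v$, and write $D=D(\gamma,\beta)$. A \emph{blocker} of $u$ is a neighbour whose current colour is the target of $u$; it \emph{blocks} $u$. The blockers of $u$ are pairwise non-adjacent and belong to $D$.

Let $P$ be a set of vertices disjoint from $D$. A vertex is \emph{anchored} by $P$ if it is not full, or if it has two neighbours in $P$ that are coloured alike. An anchored vertex is free in every colouring that agrees with $\gamma$ on $P$.

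The following operation, which we call \emph{settling} $u$, is adapted from~\cite{CCCHK}.

\begin{lemma}\label{l-settle}
There is an absolute constant $C_0\geq1$ with the following property. Let $u\in D$ have $b$ blockers, of which $\ell$ are locked, and let each locked blocker be within distance $4$ of an anchored vertex. Then at most $1+b+C_0\ell$ recolourings lead to a colouring that gives $u$ its target and differs from $\gamma$ only on $u$ and its blockers. Each free blocker may be given any colour with which it can be recoloured in $\gamma$.
\end{lemma}

\begin{proof}
First recolour the free blockers. If $\ell=0$, give $u$ its target. Otherwise, note that $u$ is the only neighbour coloured $\gamma(u)$ of each locked blocker.

If $\ell\geq2$, then $u$ is free. Recolour it, give the colour $\gamma(u)$ to the locked blockers, and give $u$ its target.

If $\ell=1$, let $z$ be the locked blocker. Interchanging the colours of $u$ and $z$ gives a proper colouring. An anchored vertex is free in both colourings, so Lemma~\ref{l-local} applies to the set formed by $u$ and a path of length at most $4$ from $z$ to such a vertex. \qed
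\end{proof}

The next proof begins by spreading free vertices through the graph, an idea from~\cite{BFHR}. It ends with the colour-by-colour count of~\cite{CCC}.

\begin{lemma}\label{l-conn}
Let $S\supseteq D(\alpha,\beta)$ induce a connected graph that contains a vertex free in $\alpha$ and a vertex free in $\beta$. Then $d_k(\alpha,\beta)=O(|S|)$.
\end{lemma}

\begin{proof}
Let $X\subseteq S$ be a maximal set of vertices at pairwise distance at least $5$ in $G$. For each full $x\in X$, choose non-adjacent neighbours $u_1,u_2$. The colourings $\alpha$ and $\beta$ together place at most $4(k-1)$ colours on $N(u_1)\cup N(u_2)$, counted with multiplicity, so some colour $c$ occurs at most three times.

To \emph{install} $x$ in either colouring, uncolour the vertices coloured $c$ in $N(u_1)\cup N(u_2)$, give colour $c$ to $u_1$ and $u_2$, and complete the colouring greedily. This changes at most five vertices, all within distance $2$ of $x$, and makes $x$ free. Installing a vertex that is not full does nothing. The balls of radius $2$ around the vertices of $X$ are disjoint, so different installations do not interfere.

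In $\alpha$, first install a vertex of $X$ within distance $4$ of a free vertex. As $G[S]$ is connected, we can order the rest of $X$ so that each vertex is within distance $9$ of an earlier one, which is then free. By Lemma~\ref{l-local}, each installation takes $O(1)$ recolourings. Do the same in $\beta$. We obtain colourings $\alpha',\beta'$ with $h(\alpha',\beta')=O(|S|)$. All vertices of $X$ are anchored by the chosen pairs, and every vertex of $D(\alpha',\beta')$ is within distance $4$ of $X$.

Now move from $\gamma=\alpha'$ towards $\beta'$. While $D\neq\emptyset$, there is a colour $c$ that is the target of $j\geq1$ vertices of $D$ and the current colour of at most $j$ vertices of $D$. Settle those $j$ vertices one at a time. Each vertex serves as a blocker at most once during this, so it takes at most $(2+C_0)j$ recolourings, and $|D|$ falls by at least $j$. \qed
\end{proof}

\medskip\noindent
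{\bf Theorem~\ref{t-steiner}.}
{\it There is an absolute constant $C$ such that any two non-frozen $k$-colourings $\alpha,\beta$ of $G$ satisfy $s(\alpha,\beta)\leq d_k(\alpha,\beta)\leq C\,s(\alpha,\beta)$.}

\begin{proof}
Let $S$ attain $s(\alpha,\beta)$, and change $\alpha$ into $\beta$ on one component of $G[S]$ at a time. The intermediate colourings are proper, and a change on one component does not affect which vertices of another are free. So Lemma~\ref{l-conn} gives the upper bound.

Conversely, let $S$ be the set of vertices recoloured along a shortest path from $\alpha$ to $\beta$. In each component of $G[S]$, the first recolouring is of a vertex free in $\alpha$ and the last is of a vertex free in $\beta$. \qed
\end{proof}

Corollary~\ref{c-ham} needs one more lemma.

\begin{lemma}\label{l-connect}
Let $H$ be a connected graph on $m$ vertices, and let $Q\neq\emptyset$ be a set containing all vertices of degree less than $t$. Every $T\subseteq V(H)$ is contained in a set $S$ with $|S|\leq3|T|+4m/(t+1)$ such that each component of $H[S]$ meets $Q$.
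\end{lemma}

\begin{proof}
Start with $S=\emptyset$. While some vertex $y$ is at distance exactly $3$ from $S\cup Q$, add to $S$ a shortest path from $y$ to $S\cup Q$. The chosen vertices $y$ have degree at least $t$ and disjoint closed neighbourhoods, so there are at most $m/(t+1)$ of them. Now every vertex is within distance $2$ of $S\cup Q$. Add a shortest path to $S\cup Q$ from each vertex of $T$. \qed
\end{proof}

\begin{proof}[of Corollary~\ref{c-ham}]
Apply Lemma~\ref{l-connect} with $H=G$ and $t=k-1$. If some vertex is not full, let $Q$ be the set of all such vertices, which are always free, and let $T=D(\alpha,\beta)$. Otherwise $n\geq k$; let $Q$ consist of one vertex free in $\alpha$, and let $T$ consist of $D(\alpha,\beta)$ and one vertex free in $\beta$. In both cases $s(\alpha,\beta)=O(h(\alpha,\beta)+n/k)$. \qed
\end{proof}

\section{The Proof of Theorem~\ref{t-brooks}}\label{s-brooks}

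Borodin~\cite{borodin} and Erd\H{o}s, Rubin and Taylor~\cite{ERT} proved that a connected graph can be coloured from any lists with $|L(v)|\geq\deg(v)$ for all $v$, unless each of its blocks is complete or an odd cycle. We use this to repair a partial $\Delta$-colouring, in the spirit of~\cite{PS,GHKM}.

\begin{lemma}\label{l-extend}
Suppose that $\Delta\geq3$ and $G\neq K_{\Delta+1}$. For every $\Delta$-colouring $\phi$ of a subgraph $G-T$, some $\Delta$-colouring of $G$ agrees with $\phi$ on all but $O(|T|+n/\Delta)$ vertices.
\end{lemma}

\begin{proof}
If $G$ is not regular, apply Lemma~\ref{l-connect} with $t=\Delta$, letting $Q$ be the set of vertices of degree less than $\Delta$. Uncolour $S$. Then colour each component of $G[S]$ greedily, in order of decreasing distance within the component from one of its vertices in $Q$.

If $G$ is regular, take a vertex $v$ such that $G-v$ is connected, and three neighbours $u_1,u_2,u_3$ of $v$ with $u_1u_2\notin E(G)$. Apply Lemma~\ref{l-connect} to $G-v$ with $t=\Delta-1$ and $Q=\{u_1\}$. This gives a connected set $S$ of size $O(|T|+n/\Delta)$ that contains $T\setminus\{v\}$ and $u_1,u_2,u_3$. The vertices $v,u_1,u_2,u_3$ lie in one block of $G[S\cup\{v\}]$, and this block is neither complete nor a cycle. So the restriction of $\phi$ to $G-(S\cup\{v\})$ extends to $G$. \qed
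\end{proof}

\medskip\noindent
{\bf Theorem~\ref{t-brooks}.}
{\it Suppose that $\Delta\geq3$ and $G\neq K_{\Delta+1}$. Let $\alpha$ be a non-frozen $k$-colouring in which $a$ vertices have a colour greater than $\Delta$. Then there is a $\Delta$-colouring $\gamma$ with $d_k(\alpha,\gamma)\leq a+O(n/\Delta)$.}

\begin{proof}
Call the colours $1,\dots,\Delta$ \emph{low} and the others \emph{high}, and use the same words for the vertices that have them. For as long as possible, recolour a high vertex with a low colour. Each remaining high vertex then has exactly one neighbour of each low colour, and no other neighbours.

Choose a low colour $i$ whose class $V_i$ has at most $n/\Delta$ vertices. A vertex of $V_i$ with at least two high neighbours has at most $\Delta-2$ low neighbours, so it can be given another low colour. Do this for all such vertices, and then give colour $i$ to all their high neighbours.

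So far we have made at most $a+n/\Delta$ recolourings, so the colouring is still not frozen. At most $|V_i|\leq n/\Delta$ high vertices remain. By Lemma~\ref{l-extend} there is a $\Delta$-colouring at Hamming distance $O(n/\Delta)$. It is not frozen, as it does not use colour $k$, and Corollary~\ref{c-ham} completes the proof. \qed
\end{proof}

\section{The Proof of Theorem~\ref{t-main}}\label{s-main}

Settling the vertices colour by colour costs two recolourings per vertex, as long as blockers are rarely locked. We shall keep them free by occasionally recolouring a few anchored vertices at random. To gain on the factor $2$, we move blockers to colours where they block at most one vertex. Once nearly all vertices of $D$ have this property, they can be settled at a cost of $3/2$ each.

Let $F$ be a set of colours. A vertex $w$ is \emph{$F$-flexible} in $\gamma$ if it can be recoloured with a colour outside $F$. Thus $\emptyset$-flexible means free. For $Q\subseteq N[w]$ put
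\[\waste(Q)=|Q|-|\gamma(Q)\setminus F|.\]
This counts the vertices of $Q$ with a colour in $F$, and all but one of the vertices of each other colour. It can only increase when $Q$ is enlarged. Counting the colours outside $F\cup\gamma(N[w])$ shows that
\begin{equation}\label{e-flex}
w\text{ is $F$-flexible}\iff \waste(N[w])\geq|F|+\deg(w)+2-k.
\end{equation}

\begin{lemma}\label{l-cert}
Let $|F|\leq R$.
\begin{itemize}
\item[(i)] If $w$ is $F$-flexible in $\gamma$, then there is a set $Q$ of at most $2R+2$ vertices such that $w$ is $F$-flexible in every colouring that agrees with $\gamma$ on $Q$.
\item[(ii)] Otherwise $\deg(w)\geq k-1-R$, and there is a set $Q$ of at most $2R+1$ vertices such that the vertices of $N[w]\setminus Q$ have distinct colours, and recolouring any one of them makes $w$ $F$-flexible.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\theta\leq R+1$ be the threshold in~\eqref{e-flex}. In (i), some subset of $N[w]$ with at most $2\max\{\theta,0\}$ vertices already has waste at least $\theta$.

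In (ii) we have $0\leq\waste(N[w])<\theta$, and $\theta\geq1$ gives the degree bound. Let $Q$ consist of $w$ and the vertices of $N[w]$ whose colour is in $F$ or is repeated on $N[w]$. There are at most $2\waste(N[w])\leq 2R$ of the latter. If any other neighbour is recoloured, then $w$ can take its old colour. \qed
\end{proof}

Let $Z$ be a set of vertices anchored by a set disjoint from $Z$. To \emph{shuffle} $Z$ with probability $p$, go through $Z$ in a fixed order, and recolour each vertex independently with probability $p$, say with the least colour possible.

\begin{lemma}\label{l-shuffle}
Let $|F|\leq R$, and suppose that $w$ is $F$-flexible or has at least $j$ neighbours in $Z$. After the shuffle, $w$ fails to be $F$-flexible with probability at most $(4R+3)p+(1-p)^j$.
\end{lemma}

\begin{proof}
If $w$ is not $F$-flexible at the start, take $Q$ from Lemma~\ref{l-cert}(ii). Except with probability $(2R+1)p+(1-p)^j$, no vertex of $Q$ is recoloured but some neighbour of $w$ is. The first recolouring in $N[w]$ then makes $w$ $F$-flexible.

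In either case, at the first moment when $w$ is $F$-flexible, take the set from Lemma~\ref{l-cert}(i). The remaining choices are independent of the past, so they recolour a vertex of this set with probability at most $(2R+2)p$. \qed
\end{proof}

Call a number $\lambda\geq3/2$ \emph{admissible} if there is a constant $C$ such that $d_k(\alpha,\beta)\leq\lambda h(\alpha,\beta)+Cn/k$ for all $k$ and $G$ and all non-frozen $\alpha,\beta$.

\begin{lemma}\label{l-boot}
If $\lambda$ is admissible, then so is every number greater than
\[f(\lambda)=\frac{31}{16}+\frac{\max\{1,\lambda-1\}}{32}.\]
\end{lemma}

\begin{proof}
Fix $0<\eps<1/100$ and let $h=h(\alpha,\beta)$. In this proof the constants in $O(\cdot)$ may depend on $\lambda$, and those in $O_\eps(\cdot)$ on $\lambda$ and $\eps$. It is enough to show that
\[d_k(\alpha,\beta)\leq(f(\lambda)+O(\eps))h+O_\eps(n/k).\]
Choose an integer $R\geq1/\eps$ such that $\rho e^{-2\eps^2\rho}\leq\eps$ for all $\rho>R$. Put
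\[L=\lceil\ln(R/\eps)\rceil,\qquad \delta=\frac{\eps}{RL},\qquad p=\frac{\delta}{8R+6},\qquad\eta=\frac{\delta}{32(R+1)}.\]
Then choose an integer $K$ so large that
\[256/K\leq\delta,\qquad (1-p)^{K/20}\leq\delta/2,\qquad K/16-2R-1\geq K/20.\]
All shuffles use this $p$, so the bound in Lemma~\ref{l-shuffle} is at most $\delta$ when $j\geq K/20$. We may assume that $k$ is large in terms of all these constants, since otherwise Corollary~\ref{c-ham} gives $d_k(\alpha,\beta)=O_\eps(n/k)$.

\medskip\noindent
{\bf Preparation.}
By Brooks' Theorem, $G$ has a $(k-1)$-colouring $\phi$. For each full vertex, fix a pair of its neighbours with the same colour in $\phi$. Let $Y$ be a maximal set of full vertices at pairwise distance at least $3$, so that $|Y|\leq n/k$. Let $Z_0$ contain each vertex independently with probability $5K/k$. Let $P$ be the union of the pairs of the full vertices in $Y\cup Z_0$, and put $Z=Z_0\setminus P$.

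By Chebyshev's inequality, a vertex of degree at least $k/2$ has fewer than $K$ neighbours in $Z_0$ with probability at most $\delta$. For each vertex $y$, the events $y\in Z_0$ and $y\in P$ are independent. So the expected number of vertices with a neighbour in $Z_0\cap P$ is at most $5K\,\mathbb{E}|P|=O_\eps(n/k)$. By Markov's inequality, we can fix $Z_0$ so that
\begin{itemize}
\item $|Z_0|$ and $|P|$ are $O_\eps(n/k)$, and
\item all but $3\delta h+O_\eps(n/k)$ vertices of $D(\alpha,\beta)$ have degree less than $k/2$ or have at least $K$ neighbours in $Z$.
\end{itemize}

For a permutation $\pi$ of the $k$ colours, modify both $\alpha$ and $\beta$ as follows. Colour $P$ by $\pi\circ\phi$, uncolour the vertices outside $P$ that now clash with a neighbour, and complete the colouring greedily. For random $\pi$, each vertex of $P$ causes at most one clash on average in each colouring. So for some $\pi$, at most $3|P|$ vertices change in each.

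The new colourings agree on $P$, and $P$ anchors every vertex of $Y\cup Z$. In particular they are not frozen, and Corollary~\ref{c-ham} lets us reach them in $O_\eps(n/k)$ steps. Every full vertex is within distance $2$ of $Y$. Hence Lemma~\ref{l-settle} is available as long as $P$ keeps its colours, which it will.

Next shuffle $Z$ in the new $\beta$. By Lemma~\ref{l-shuffle} with $F=\emptyset$, we can fix an outcome in which at most $\delta h$ of the vertices of the original set $D(\alpha,\beta)$ that have at least $K$ neighbours in $Z$ are locked.

From now on $\alpha$ and $\beta$ denote the colourings so obtained, and $\beta$ stays fixed. The set $W=D(\alpha,\beta)\cup Z$ has size at most $h+O_\eps(n/k)$. Call $w\in W$ \emph{ordinary} if
\begin{itemize}
\item $w\notin Z$,
\item $w$ is free in $\beta$, and
\item $w$ has degree less than $k/2$ or has at least $K$ neighbours in $Z$.
\end{itemize}
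All but $4\delta h+O_\eps(n/k)$ vertices of $W$ are ordinary.

Let $F(w)$ be the set of colours that $\beta$ uses at least twice on $N(w)$, and let $\rho(w)=|F(w)|$. We call $w$ \emph{light} if $\rho(w)\leq R$, and \emph{heavy} otherwise. \emph{Flexible} now means $F(w)$-flexible. A vertex $w\in D$ is \emph{bad} if its current colour is in $F(w)$, and \emph{good} otherwise. A good vertex blocks at most one vertex. To \emph{evict} a free vertex $w$ is to recolour it, using a colour outside $F(w)$ if it is flexible. Whenever we settle a vertex, we evict its free blockers.

\medskip\noindent
{\bf The random process.}
Start from $\gamma=\alpha$. Let $c_1,\dots,c_k$ be a uniformly random ordering of the colours, let $t=\lfloor7k/8\rfloor$, and let $A=\{c_{t+1},\dots,c_k\}$. The process has $t+Lk$ rounds, each with an \emph{active} colour. The \emph{occupants} in a round are the vertices of $D$ that have the active colour at its start. They are pairwise non-adjacent, so evicting one does not affect whether another is free or flexible.
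\begin{itemize}
\item \emph{Stage 1} consists of rounds $i=1,\dots,t$, with active colour $c_i$. Evict the free occupants, and then settle each vertex of $D$ with target $c_i$. The colour $c_i$ is then \emph{closed}. Colours that are not closed are \emph{open}.
\item \emph{Stage 2} consists of $Lk$ rounds, whose active colours are chosen independently and uniformly from $A$. Evict the occupants that are bad and flexible.
\end{itemize}
Before the first round, and again after every $\lfloor\eta k\rfloor$ rounds, shuffle the vertices of $Z$ whose targets are open. There are $O_\eps(1)$ shuffles, so they cost $O_\eps(n/k)$ in total.

Between operations $D\subseteq W$, and every vertex whose target is closed has its target colour. Hence a closed colour of $F(w)$ appears on two neighbours of $w$. In particular, the current colour of a bad vertex is open. Given the past, each active colour is uniformly distributed on a set of at least $k/8$ colours.

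A \emph{failure} of $w$ is a round at the start of which $w$ is an occupant and is not flexible.

\smallskip\noindent
{\bf Claim 1:} The expected number of failures of a light ordinary vertex $w$ is $O(\eps/R)$.

\smallskip\noindent
If $\deg(w)<k/2$, then $w$ is always flexible by Lemma~\ref{l-cert}(ii). Otherwise fix a set $Z_w$ of $K$ neighbours of $w$ in $Z$. The hypergeometric variable $|\beta(Z_w)\setminus A|$ has mean at most $7K/8$ and variance at most $K$. So it exceeds $15K/16$ with probability at most $256/K\leq\delta$.

Suppose that it does not, and that $w$ is not flexible at the start of some shuffle. By Lemma~\ref{l-cert}(ii), at most $15K/16+2R+1$ vertices of $Z_w$ have closed targets. So at least $K/20$ of them take part in the shuffle. The choices in the shuffle are independent of the ordering of the colours and of the past. By Lemma~\ref{l-shuffle}, therefore, $w$ is flexible just after any given shuffle with probability at least $1-2\delta$.

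If it is, take $Q$ from Lemma~\ref{l-cert}(i). A round changes the colour of a vertex only if the active colour is its current colour or its target, which has conditional probability at most $16/k$. So the colouring of $Q$ changes before the next shuffle with probability at most $(2R+2)\cdot16\eta=\delta$.

Thus at the start of any given round, $w$ is not flexible with probability at most $3\delta$. Given the past, it is an occupant with probability at most $8/k$. The expected number of failures is at most $24(L+1)\delta=O(\eps/R)$, which proves the claim.

\smallskip
Let $\rho_c(w)$ and $\rho_o(w)$ count the closed and the open colours in $F(w)$. Call $w$ \emph{safe} if
\[\rho_c(w)+k-1-\deg(w)>\rho_o(w).\]
A safe vertex stays safe. It is also flexible by~\eqref{e-flex}, because $\waste(N[w])\geq2\rho_c(w)$. Let $t_1=\lceil(1/2+\eps)k\rceil$.

\smallskip\noindent
{\bf Claim 2:} A heavy vertex $w$ is unsafe after round $t_1$ with probability at most $\eps/\rho(w)$. The expected number of rounds of Stage 1 that it starts as a locked occupant is $O(\eps)$.

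\smallskip\noindent
After round $t_1$, the variable $\rho_c(w)$ is hypergeometric with mean at least $(1/2+\eps)\rho(w)$. By Hoeffding's inequality~\cite{hoeffding}, it is at most $\rho(w)/2$ with probability at most $e^{-2\eps^2\rho(w)}\leq\eps/\rho(w)$. Also, $w$ is free once a colour of $F(w)$ is closed. So the expectation in the claim is at most
\[\frac8k\sum_{j=0}^{k}\Big(1-\frac jk\Big)^R\leq\frac8k+\frac8{R+1}=O(\eps).\]

\smallskip\noindent
{\bf Claim 3:} An ordinary vertex $w$ is bad at the end of Stage 1 with probability at most $1/64+O(\eps)$ if it is light, and at most $1/32+O(\eps)$ if it is heavy. It is bad at the end of Stage 2 with probability $O(\eps/R)$ if it is light, and $O(\eps)$ if it is heavy.

\smallskip\noindent
As $w\notin Z$, it changes colour only as an occupant or by being settled. If it is bad at the end of Stage 1, then its current colour and its target are distinct members of $A$.

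Let $w$ be light, with no failure. Once it has been an occupant in Stage 1, it is never bad again. So it can be bad at the end of Stage 1 only if the distinct colours $\alpha(w)$ and $\beta(w)$ both lie in $A$. This has probability at most $(|A|/k)^2=1/64+O(\eps)$.

Let $w$ be heavy, and safe after round $t_1$. Then it has no later failure. So it can be bad at the end of Stage 1 only if, just after round $t_1$, its current colour and its target are distinct members of $A$. Its target is open at that time with probability $(k-t_1)/k$. Given the past, $A$ is a uniformly random subset of size $k-t$ of the $k-t_1$ open colours. The probability in question is therefore at most
\[\frac{k-t_1}{k}\Big(\frac{|A|}{k-t_1}\Big)^2=\frac1{32}+O(\eps).\]

Finally, if $w$ is bad at the end of Stage 2, then it had a failure in Stage 2 or its colour was never active there. The latter has probability at most $(1-1/|A|)^{Lk}\leq e^{-L}\leq\eps/R$. Together with Claims 1 and 2, these bounds prove the claim.

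\medskip\noindent
{\bf Stage 3.}
This stage is deterministic. No more colours are closed, so the set of safe vertices no longer changes. Repeat the following while $D\neq\emptyset$.
\begin{itemize}
\item[(a)] If some $u\in D$ has no good blocker, settle $u$.
\item[(b)] Otherwise every vertex of $D$ has a good blocker, while each good vertex blocks at most one vertex. Hence all vertices of $D$ are good, and each has exactly one blocker and blocks exactly one vertex. If $D$ contains a safe vertex $z$, let $u$ be the vertex that $z$ blocks, and let $u'$ be the vertex that $u$ blocks (possibly $u'=z$). Evict $z$, give $u$ its target, and give $u'$ its target. The last move is proper, because $z$ cannot have taken the old colour of its neighbour $u$.
\item[(c)] If neither (a) nor (b) applies, then all vertices of $D$ are unsafe. As $\lambda$ is admissible, we can finish with $\lambda|D|+O(n/k)$ recolourings.
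\end{itemize}
The move in (b), which settles two vertices with three recolourings, is also used in~\cite{CvB2}, in an argument adapted from De Meyer~\cite{DM}.

In (a) and (b), a good vertex stays good until it leaves $D$. Each time a bad vertex $w$ is moved as a blocker in (a), a neighbour permanently takes a colour of $F(w)$ that $w$ held. So this happens at most $\rho(w)$ times, and at most once if $w$ is safe.

\medskip\noindent
{\bf The count.}
We charge the recolourings, other than the shuffles and the term $O(n/k)$ in (c), to the vertices of $W$.

In Stage 1, charge $w$ one unit when it is settled and one unit whenever it is an occupant. Charge it $C_0$ more whenever it starts a round as a locked occupant. By Lemma~\ref{l-settle} this covers the cost. At the start of a round with $m$ open colours, the target of $w$ is open with probability $m/k$. Given this, $w$ is an occupant with probability at most $1/m$, and is settled with probability at most $1/m$. So the unit charges have expected total at most $2t/k\leq7/4$. The additional charges have expectation $O(\eps)$ if $w$ is ordinary, by Claims 1 and 2, and $O(1)$ in any case.

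In Stage 2, a vertex outside $Z$ is recoloured at most once, and only if it is bad at the end of Stage 1. A vertex of $Z$ is evicted at most once between consecutive shuffles, which costs $O_\eps(n/k)$ in total.

In Stage 3, charge $w$ at most $1+C_0$ each time it is moved as a bad blocker. For an ordinary vertex the expected total of these charges is $O(\eps)$. This follows from Claim 3 if $w$ is light, since it is moved at most $R$ times, and from Claims 2 and 3 if $w$ is heavy. For any other vertex the expected total is $O(R)$, by Claim 2.

The rest of Stage 3 is covered by charging $3/2$ to each vertex of $W$ with target in $A$, and a further $\lambda-3/2$ if that vertex is unsafe. The first event has probability $|A|/k=1/8+O(\eps)$. A heavy vertex is unsafe with probability at most $\eps$.

Now let $w$ be light and ordinary. Since it is free in $\beta$, it is safe if $\rho(w)=0$. If $\rho(w)\geq1$, it is unsafe only if at least half of $F(w)$ lies in $A$. Note that $\beta(w)\notin F(w)$. So, given that $\beta(w)\in A$, each colour of $F(w)$ lies in $A$ with probability at most $|A|/k$. By Markov's inequality, the further charge is made with probability at most $2(|A|/k)^2=1/32+O(\eps)$.

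Up to $O(\eps)$, the expected charge of an ordinary vertex is thus at most the following.
\[
\begin{array}{l|c|c|c|c}
 &\ \text{Stage 1}\ &\ \text{Stage 2}\ &\text{Stage 3}&\text{total}\\\hline
\text{light}\ &7/4&1/64&\ 3/16+(\lambda-3/2)/32\ &\ 31/16+(\lambda-1)/32\\
\text{heavy}\ &7/4&1/32&3/16&31/16+1/32
\end{array}
\]
Both totals are at most $f(\lambda)$. The vertices of $W$ that are not ordinary contribute
\[O(R)\cdot\big(4\delta h+O_\eps(n/k)\big)+O_\eps(n/k)=O(\eps)h+O_\eps(n/k).\]
Some outcome of the process costs no more than the expectation, and the lemma follows. \qed
\end{proof}

\medskip\noindent
{\bf Theorem~\ref{t-main}.}
{\it For every $\eps>0$ there is a constant $C_\eps$ such that any two non-frozen $k$-colourings $\alpha,\beta$ of $G$ satisfy $d_k(\alpha,\beta)\leq(63/32+\eps)h(\alpha,\beta)+C_\eps n/k$.}

\begin{proof}
Admissible numbers exist by Corollary~\ref{c-ham}; let $\lambda^*$ be their infimum. Lemma~\ref{l-boot} and the continuity of $f$ give $\lambda^*\leq f(\lambda^*)$. For $\lambda\geq2$ we have $f(\lambda)=(61+\lambda)/32<\lambda$. Hence $\lambda^*<2$, and so $\lambda^*\leq f(\lambda^*)=63/32$. \qed
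\end{proof}

\section{The Proof of Theorem~\ref{t-lower}}\label{s-lower}

We use a ring of near-cliques, as in the work of Bonamy, Bousquet and Perarnau~\cite{BBP} on frozen colourings. For large $m$, take copies $B_0,\dots,B_{m-1}$ of $K_{\Delta+1}$. Delete an edge $x_iy_i$ from each $B_i$, and add the edges $y_ix_{i+1}$, with indices modulo $m$. The graph is $\Delta$-regular and $n=(\Delta+1)m$.

For $i\neq0$, let $\alpha$ give colour $1$ to $x_i$, colour $2$ to $y_i$, and colours $3,\dots,\Delta+1$ to the rest of $B_i$. Give colour $3$ to $x_0$ and $y_0$, and the remaining colours from $\{1,\dots,\Delta\}$ to the rest of $B_0$. Then $\alpha$ is not frozen, but all its free vertices lie in $B_{m-1}\cup B_0\cup B_1$.

\begin{proof}[of Theorem~\ref{t-lower}]
(i) Obtain $\beta$ by interchanging the colours $3$ and $4$ in $B_{\lfloor m/2\rfloor}$. Then $s(\alpha,\beta)=\Omega(m)$, and Theorem~\ref{t-steiner} applies.

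\smallskip\noindent
(ii) Here $a=m-1$. Each vertex coloured $\Delta+1$ is locked and has all its neighbours in its own copy $B_i$. So at least two vertices are recoloured in each of $a$ copies, and $2a=a+n/(\Delta+1)-1$.

\smallskip\noindent
(iii) Write $B_i=\{x_i,y_i,p_i,q_i\}$. For $i\neq0$ these vertices have colours $(1,2,3,4)$ in $\alpha$. Let $\beta$ give them colours $(2,1,4,3)$ and agree with $\alpha$ on $B_0$. Consider any sequence from $\alpha$ to $\beta$. As $p_i$ and $q_i$ interchange their colours, they are recoloured at least three times in total. It remains to find $6m-O(1)$ recolourings of the vertices $x_i$ and $y_i$.

For $2\leq i\leq m-2$, all of $B_i$ is initially locked. So the first recolouring in $B_i$ is of one of two kinds. Either $x_i$ goes from $1$ to $2$ after a recolouring of $y_{i-1}$, and we say that $B_i$ is \emph{entered from the left}; or $y_i$ goes from $2$ to $1$ after a recolouring of $x_{i+1}$, and $B_i$ is \emph{entered from the right}. It is impossible that $B_i$ is entered from the right and $B_{i+1}$ from the left. The same holds for the reversed sequence, with colours $1$ and $2$ interchanged.

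Hence these copies form at most three intervals, on each of which the direction of entry is constant for the sequence and constant for its reverse. Fix one interval. Reflecting the ring and interchanging colours $1$ and $2$ if necessary, assume that the forward sequence enters it from the left. Let $B_i$ and $B_{i+1}$ belong to it. The first recolouring of $y_i$ precedes that of $x_{i+1}$, so it is not to colour $1$.

\smallskip\noindent
{\bf Case 1:} The reversed sequence enters from the right.

\smallskip\noindent
The last recolouring of $y_i$ is from $2$ to $1$. So $y_i$ leaves colour $2$, returns to it and leaves it again. The vertex $x_{i+1}$ first goes from $1$ to $2$, necessarily before the last recolouring of $y_i$. It is recoloured again after that recolouring, and it ends with colour $2$. So each of $y_i$ and $x_{i+1}$ is recoloured at least three times.

\smallskip\noindent
{\bf Case 2:} The reversed sequence enters from the left.

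\smallskip\noindent
Both the first and the last recolouring in $B_i$ take $x_i$ from $1$ to $2$, so $x_i$ is recoloured at least three times. Also $y_i$ is recoloured at least twice. Suppose that both bounds are attained. Then $x_i$ only ever has colours $1$ and $2$, and $y_i$ has in turn the colours $2,c,1$ for some $c\in\{3,4\}$.

The vertices $p_i$ and $q_i$ can be recoloured only while $x_i$ and $y_i$ are coloured alike. So they keep their colours while $y_i$ has colour $c$. These two distinct colours must then avoid $2$, $c$ and $1$, which is impossible. Hence $x_i$ and $y_i$ are recoloured at least six times in total.

\smallskip
Summing over the intervals gives at least $9m-O(1)=9n/4-O(1)$ recolourings. \qed
\end{proof}

\end{document}
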